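\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\B{\mathbb{B}}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\Cs{\mathrm{C}^*}
\newcommand\Ws{\mathrm{W}^*}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sa}{sa}
\DeclareMathOperator{\ad}{ad}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
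\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{Triangular transport and strong convergence\\ for all convex free Gibbs laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a convex tracial non-commutative $C^2$ function of $d$ variables, and let $X$ be a bounded solution of its Dyson--Schwinger equation. We construct a free semicircular family $S$ with $\Cs(X_1,\dots,X_j)=\Cs(S_1,\dots,S_j)$ for every $j$. Jekel, Li, and Shlyakhtenko proved this when the Hessian of $V$ is within $\sqrt2-1$ of the identity, under further global bounds on the derivatives. We need neither uniform convexity nor global bounds, and we show that the optimal constant in their theorem is $1$. We also prove that the random matrix models of every confining convex $V$ converge strongly after centering.

The two main ingredients are (1) a theorem that a change of variables from a semicircular family which is bi-Lipschitz for the $2$-norm automatically preserves the $\Cs$-algebra, and (2) an exponential contraction estimate for the Langevin equation, in which unitary invariance takes the place of uniform convexity.
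\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A free Gibbs law describes the large $N$ behavior of a tuple $X^{(N)}$ of self-adjoint matrices with distribution
\begin{equation}\label{eq:model}
d\mu_V^{(N)}(x)=\frac{1}{Z_V^{(N)}}e^{-N^2V(x)}\,dx,\qquad x\in M_N(\C)_{\sa}^d.
\end{equation}
Free transport seeks an invertible change of variables from such a law to the law of a free semicircular family. Guionnet and Shlyakhtenko \cite{GS14} found one for small analytic perturbations of $V_0(x)=\frac12\sum_j\tr(x_j^2)$. Dabrowski, Guionnet, and Shlyakhtenko \cite{DGS} treated regular potentials satisfying a condition called strict $h$-convexity, which is formulated with Haagerup tensor products. Both results identify the $\Cs$-algebras as well as the $\Ws$-algebras.

Jekel \cite{Jek} constructed \emph{triangular} transport for uniformly convex and semi-concave potentials, at the level of $\Ws$-algebras. Jekel, Li, and Shlyakhtenko \cite[\S8.4]{JLS} obtained triangular isomorphisms of $\Cs$-algebras for smooth $V=V_0+W$ such that $\nabla W$ and $\partial^2\nabla W$ are bounded and
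\begin{equation}\label{eq:JLS}
\norm{\partial\nabla W}_{BC_{\tr}}<\sqrt2-1.
\end{equation}
The norm in \eqref{eq:JLS} controls the Hessian of $W$ on all the non-commutative $L^p$ spaces, including $L^\infty$. Convexity alone controls it only on $L^2$, and only from below.

The same gap appears in the study of strong convergence, that is, convergence of the operator norms of polynomials in $X^{(N)}$. This is known for the GUE \cite{HT05}, for polynomial potentials satisfying an operator convexity condition \cite{GS09}, and, by recent work of Jekel, Nikitopoulos, and Parraud \cite{JNP}, for $V_0+W$ with $W$ of class $C^7$ and its second derivatives suitably bounded in projective tensor norms. We show that ordinary convexity suffices for both problems.

\subsection{Summary of results}

We use the space $\tr(C_{\tr}^2(\R^{*d}))_{\sa}$ of \cite{JLS}, which is recalled in \S\ref{sec:prelim}. We call $V$ \emph{convex} if it is a convex function on $\cA_{\sa}^d$ for every tracial $\Ws$-algebra $(\cA,\tau)$. The following is Theorem \ref{thm:transport}.

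\begin{theorem*}
Let $V\in\tr(C_{\tr}^2(\R^{*d}))_{\sa}$ be convex, and let $X$ be a bounded self-adjoint $d$-tuple satisfying the Dyson--Schwinger equation for $V$. Then there is a standard free semicircular family $S$ in $\Cs(X)$ such that
\[
\Cs(X_1,\dots,X_j)=\Cs(S_1,\dots,S_j)\qquad\text{for }j=1,\dots,d.
\]
\end{theorem*}

For example, one may take $V=\tr(x_1^6+x_2^6+(x_1+x_2)^6)$, whose Hessian is unbounded and vanishes at the origin. We also prove the following.
\begin{itemize}
\item Condition \eqref{eq:JLS} can be replaced by $\norm{\partial\nabla W}_{BC_{\tr}}\le1$, with no assumption on third derivatives. The constant $1$ cannot be increased, and convexity cannot be relaxed to any negative lower bound on the Hessian (Proposition \ref{prop:sharp}).
\item The $\Ws$-isomorphisms of \cite{Jek} restrict to $\Cs$-isomorphisms, with no additional hypothesis (Corollary \ref{cor:Jekel}).
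\item If $V$ is convex and grows at least linearly, then a bounded solution $X$ exists and is unique in law up to adding scalars. The centered matrix models converge strongly, almost surely, to the centered $X$. Centering is unnecessary if $V$ is strictly convex or a trace polynomial (Theorem \ref{thm:strong}).
\end{itemize}

\subsection{Random matrix heuristics}

Suppose that $F$ is Lipschitz for the Hilbert--Schmidt norm. Its derivative may be very large on a given matrix of operator norm one. However, applied to an independent GUE matrix, the derivative is a Gaussian matrix with covariance dominated by a multiple of the GUE covariance, so its operator norm is bounded. This is the Maurey--Pisier argument \cite{Pis86}. We combine it with Bo\.zejko's inequality \cite{Boz} to pass from $2$-norm estimates to operator norm estimates. Jekel and Landry \cite{JL} used the same semigroup regularization for functions that are already Lipschitz in operator norm.

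To do without uniform convexity, we differentiate the unitary equivariance of $\nabla V$. The Hessian $H$ satisfies $H(i[c,x])=i[c,\nabla V(x)]$. Hence, if $H\ge0$, a direction $a$ in which $V$ is nearly flat makes $\sum_j[a_j,\nabla_jV(x)]$ small. Along a bounded Langevin trajectory the time integral of $\nabla V$ cancels the driving noise, and only scalars nearly commute with the noise. This forces contraction. Symmetry was used to bound classical spectral gaps by Barthe and Cordero-Erausquin \cite{BC}, and Diez \cite{Diez} recently proved a free Poincar\'e inequality of KLS type under nonnegative curvature. We need a pathwise estimate that also holds conditionally on some of the variables.

The transport itself is a reparametrized heat flow, as in \cite{KM,Jek}. We write its velocity as a conditional expectation, following \cite{AV,LGL}, and compute conditional expectations by the Langevin equation, following \cite{Jek,JLS}.

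\subsection{Outline}

In \S\ref{sec:prelim} we fix notation and record some calculus. In \S\ref{sec:Lip} we show that Lipschitz changes of variables preserve $\Cs$-algebras. In \S\ref{sec:Langevin} we prove the contraction estimate. We construct triangular transport and show that the range of potentials is optimal in \S\ref{sec:transport}, and we treat the matrix models in \S\ref{sec:matrix}. Finally, \S\ref{sec:discussion} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-commutative functions}

Throughout, $(\cA,\tau)$ ranges over separable tracial $\Ws$-algebras. For $x,y\in\cA_{\sa}^n$, put
\[
\ip{x,y}=\sum_j\tau(x_jy_j),\quad \norm{x}_2=\ip{x,x}^{1/2},\quad \norm{x}_1=\sum_j\tau(|x_j|),\quad \norm{x}_\infty=\max_j\norm{x_j}.
\]
Let $\tau(x)\in\R^n$ be the vector of traces and $x^\circ=x-\tau(x)$. We write $\B_R$ for the closed $\norm{\cdot}_\infty$-ball and $E[\,\cdot\mid x]$ for the conditional expectation onto $\Ws(x)$. Matrices carry the normalized trace $\tr_N$, and a GUE tuple has the law \eqref{eq:model} with $V=V_0$.

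We recall the following from \cite[\S3--4]{JLS}. The space $C_{\tr}(\R^{*n})$ consists of the families of maps $\cA_{\sa}^n\to\cA$ that can be approximated in operator norm by trace polynomials, uniformly on each $\B_R$ and uniformly in $\cA$. It is closed under composition. Its elements commute with trace-preserving embeddings, and hence with unitary conjugation. Membership in $C_{\tr}^k$ requires similar approximation of the first $k$ derivatives, and $\tr(C_{\tr}^k)_{\sa}$ denotes the real-valued elements. We use these spaces only through the following property.

\begin{definition}
A self-adjoint tuple $f$ of elements of $C_{\tr}(\R^{*n})$ is \emph{regular} if it is Fr\'echet-$C^1$ on each $\cA_{\sa}^n$ for the operator norm, and for each $R$ there is $K_R$, independent of $\cA$, with
\[
\norm{Df(x)[a]}_p\le K_R\norm{a}_p\qquad\text{for }x\in\B_R,\ p\in\{2,\infty\}.
\]
It is \emph{tame} if in addition $\norm{f(x)}_\infty$ and $K_R$ are bounded.
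\end{definition}

Regular maps are closed under composition. Self-adjoint $C_{\tr}^1$ maps are regular, and in particular $\nabla V$ is regular for $V\in\tr(C_{\tr}^2)_{\sa}$. A \emph{cutoff} is a smooth function $\chi:\R\to\R$ whose derivative has compact support. Applied to each coordinate, it is a tame map with $\norm{\cdot}_2$-Lipschitz constant $\sup|\chi'|$. Thus, by precomposing with a cutoff, we can make a regular map tame without changing it on a given ball.

\begin{lemma}\label{lem:gradient}
If $u$ is regular and real-valued, then $Du(x)[a]=Du(x)[E[a\mid x]]$.
\end{lemma}

\begin{proof}
We may assume $E[a\mid x]=0$. Take $k$ copies of $\cA$ that are free with amalgamation over $\Ws(x)$. The copies $a^{(i)}$ of $a$ are orthogonal, and $Du(x)[a^{(i)}]=Du(x)[a]$ because $u$ depends only on the law of its argument. Averaging gives $|Du(x)[a]|\le K_R\norm{a}_2/\sqrt k$.
\end{proof}

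\subsection{Integral equations}

Let $J(x,w)$ be tame, where $w$ is a tuple of parameters. Given a norm-continuous self-adjoint path $b$ with $b_0=0$, consider
\begin{equation}\label{eq:IE}
x_t=x_0+b_t-\int_0^tJ(x_s,w)\,ds.
\end{equation}
By the \emph{free case} we mean that $x_0,w$ come from $\cA$ and $b=\sqrt2\,\cS$, where $\cS$ is a free Brownian motion freely independent of $\cA$.

\begin{lemma}\label{lem:ODE}~
\begin{enumerate}[(1)]
\item Equation \eqref{eq:IE} has a unique solution. It is Fr\'echet-$C^1$ in $(x_0,w)$, and its derivative solves the linearized equation.
\item Fix $T,R,\eta>0$. For all small enough $\delta$ with $T/\delta$ an integer, there is a tuple $q$ of trace polynomials such that $\norm{x_T-q(x_0,w,b_\delta,b_{2\delta},\dots,b_T)}_\infty\le\eta$ whenever $(x_0,w)\in\B_R$ and
\begin{equation}\label{eq:modulus}
\norm{b_t-b_{i\delta}}_\infty\le3\sqrt\delta\qquad\text{for }t\in[i\delta,(i+1)\delta]\subseteq[0,T].
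\end{equation}
\item If $f$ is regular, then $(x_0,w)\mapsto E_{\cA}f(x_T,w)$ is regular, both in the free case and when $b=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The path $x_t-b_t$ solves a Banach space ODE with a $C^1$, globally Lipschitz right-hand side, which gives (1). Under \eqref{eq:modulus}, the Euler scheme with step $\delta$ has error at most $C_T\sqrt\delta$. It is a finite composition of $C_{\tr}$ maps, which gives (2). In (3), the derivative bounds follow from (1) and Gr\"onwall's inequality. Membership in $C_{\tr}$ follows from (2), since $\sqrt2\,\cS$ satisfies \eqref{eq:modulus} and $E_{\cA}$ maps a trace polynomial in $(x_0,w)$ and free semicirculars to a trace polynomial in $(x_0,w)$.
\end{proof}

\subsection{The Dyson--Schwinger equation}

A tuple $\xi$ in $\Ws(X,W)$ is \emph{conjugate} to $X$ relative to $W$ if
\[
\tau(\xi_j\,p(X,W))=\tau\otimes\tau\bigl(\partial_{x_j}p(X,W)\bigr)
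\]
for all $j$ and all non-commutative polynomials $p$, where $\partial_{x_j}$ is the free difference quotient. The \emph{Dyson--Schwinger equation} for $V$ says that $\nabla V(X)$ is conjugate to $X$, with no $W$. All solutions are understood to be bounded.

By \cite[\S3]{Voi}, conjugate variables are unchanged when freely independent variables are adjoined, and a standard semicircular family is conjugate to itself. So if $X$ solves the equation for $V$ and $S$ is a standard semicircular family free from $X$, then $(X,S)$ solves it for $V(x)+\frac12\norm{s}_2^2$. The equation is also covariant under orthogonal changes of variables.

\begin{lemma}\label{lem:stationary}
Suppose that $J$ is tame and $\xi=J(X,W)$ is conjugate to $X$ relative to $W$. In the free case with $(x_0,w)=(X,W)$, the law of $(x_t,W)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $S$ be a standard semicircular family free from $(X,W)$, and put $Z_r=(X+\sqrt{2r}S,W)$. Testing against polynomials in $Z_r$ gives $E[S\mid Z_r]=\sqrt{2r}\,E[\xi\mid Z_r]$. For real-valued regular $u$, Lemma \ref{lem:gradient} then yields $\frac{d}{dr}u(Z_r)=D_xu(Z_r)[\xi]$ for $r>0$. Hence
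\[
u(X+\sqrt2\,\cS_h,W)=u(X,W)+hD_xu(X,W)[\xi]+o(h).
\]
Since $x_h=X+\sqrt2\,\cS_h-h\xi+O(h^{3/2})$ in norm, we get $u(x_h,W)=u(X,W)+o(h)$.

For a self-adjoint polynomial $p$, apply this to the regular function $u_t(x_0,w)=\tau(p(x_t,w))$. Freeness of the increments of $\cS$ gives $u_{t+h}(X,W)=u_t(x_h,W)$. Thus the continuous function $t\mapsto u_t(X,W)$ has right derivative zero everywhere, so it is constant.
\end{proof}

\section{Lipschitz maps and the operator norm}\label{sec:Lip}

\begin{definition}
A \emph{Lipschitz map} is a family of maps $f:\cA_{\sa}^n\to L^2(\cA)_{\sa}^{n'}$ that are $\norm{\cdot}_2$-Lipschitz with a common constant, and that can be approximated by trace polynomials in $\norm{\cdot}_2$, uniformly on each $\B_R$ and in $\cA$.
\end{definition}

These are the Lipschitz functions used in \cite{Jek}. No operator norm regularity is assumed. A Lipschitz map extends continuously to $L^2(\cA)_{\sa}^n$, commutes with embeddings, and satisfies $f(x)\in L^2(\Ws(x))^{n'}$. Lipschitz maps are closed under composition: first approximate the inner map by a trace polynomial, then approximate the outer map on a ball containing its values. In this section only the values on Connes-approximable algebras are used.

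\begin{theorem}\label{thm:upgrade}
Let $S$ be a standard semicircular family, $F$ a Lipschitz map, and $X=F(S)$. Then the entries of $X$ lie in $\Cs(S)$. Moreover, for every Lipschitz map $f$, the entries of $f(X)$ lie in $\Cs(X)$.
\end{theorem}

Let $A=\sum_kA_k$ be the Wick decomposition of $A\in L^2(\Ws(S))$, so that $A_k$ is a polynomial of degree $k$ in $S$. Bo\.zejko's inequality \cite{Boz} states that $\norm{A_k}_\infty\le(k+1)\norm{A_k}_2$. For $\theta\in(0,\pi/2]$, put $P_\theta A=\sum_k\cos^k(\theta)A_k$. By the Cauchy--Schwarz inequality, this series converges in norm, and
\begin{equation}\label{eq:ultra}
P_\theta A\in\Cs(S),\qquad \norm{P_\theta A}_\infty\le2\sin^{-3}(\theta)\norm{A}_2.
\end{equation}
Recall also that $P_\theta A=E[\alpha_\theta A\mid S]$, where $\alpha_\theta$ replaces $S$ by $\cos(\theta)S+\sin(\theta)\tilde S$ and $\tilde S$ is a free copy of $S$.

\begin{lemma}\label{lem:MP}
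Let $F$ have Lipschitz constant $L$. Then $X=F(S)$ is bounded. If $S'$ is a standard semicircular family free from $X$ and of the same length, then for every self-adjoint polynomial $p$,
\begin{equation}\label{eq:MP}
\norm{p(X)-P_\theta p(X)}_\infty\le L\theta\,\norm{Dp(X)[S']}_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $G,\tilde G,G'$ be independent GUE tuples modeling $S,\tilde S,S'$. Put $G_s=\cos(s)G+\sin(s)\tilde G$. For each $s$, the pair $(G_s,\dot G_s)$ has the law of $(G,\tilde G)$. On matrices, $F$ is differentiable almost everywhere, with $\norm{DF}_{2\to2}\le L$. Thus, for fixed $x$, the Gaussian vector $DF(x)[\tilde G]$ has covariance at most that of $LG'$. Adding an independent Gaussian vector and using Jensen's inequality, we obtain
\begin{equation}\label{eq:domination}
\E\,\Theta(DF(x)[\tilde G])\le\E\,\Theta(LG')\qquad\text{for every convex }\Theta.
\end{equation}

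Almost surely, $F(\tilde G)-F(G)=\int_0^{\pi/2}DF(G_s)[\dot G_s]\,ds$. Hence, for $q\ge1$,
\[
\E\norm{F(G)-\E F(G)}_\infty^q\le(\pi L/2)^q\,\E\norm{G'}_\infty^q.
\]
By equivariance $\E F(G)$ is a scalar tuple, and it is bounded in $N$ because $F$ is Lipschitz. So all moments of $\norm{F(G)}_\infty$ are bounded in $N$.

Approximate $F$ in $\norm{\cdot}_2$ by trace polynomials and use the asymptotic freeness of GUE matrices. This shows that $(F(G),F(G_\theta),G')$ converges in law to $(X,\alpha_\theta X,S')$, in probability, after any cutoff is applied. The moment bounds show that $X$ is bounded and allow us to remove the cutoff.

Finally, differentiate $p(F(G_s))$ in $s$ and apply \eqref{eq:domination} conditionally on $G_s$. For the normalized Schatten $2k$-norm, we get
\[
\E\norm{p(F(G_\theta))-p(F(G))}_{2k}\le L\theta\,\E\norm{Dp(F(G))[G']}_{2k}.
\]
Letting $N\to\infty$ and then $k\to\infty$ bounds $\norm{\alpha_\theta p(X)-p(X)}_\infty$ by the right-hand side of \eqref{eq:MP}. Now apply $E[\,\cdot\mid S]$.
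\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upgrade}]
Taking $p=x_j$ in \eqref{eq:MP} and using \eqref{eq:ultra} shows that $X_j\in\Cs(S)$. More generally, we have
\begin{equation}\label{eq:interpolation}
\norm{p(X)}_\infty\le L\theta\norm{Dp(X)[S']}_\infty+2\sin^{-3}(\theta)\norm{p(X)}_2.
\end{equation}

\textbf{Smoothing.} We may assume that $f$ has one entry. Put $Y=X+tS'$ with $0<t\le1$. By Lemma \ref{lem:MP}, $f(X)$ and $f(Y)$ are bounded. The Lipschitz map $(s,s')\mapsto f(F(s)+ts')-f(F(s))$ has constant bounded independently of $t$, and its value at $(S,S')$ has $2$-norm $O(t)$. Applying \eqref{eq:interpolation} to this map, with $p(x)=x$, shows that $\norm{f(Y)-f(X)}_\infty\to0$ as $t\to0$. It therefore suffices to prove that $E[f(Y)\mid X]\in\Cs(X)$ for fixed $t$.

\textbf{A gradient bound.} Let $q$ be a self-adjoint polynomial and $\cN=\Ws(X)$. Expand $q(X+tS')$ in Wick products of $S'$ over $\cN$. The terms correspond to non-crossing partial pairings of the letters $S'$ in which no pair encloses an unpaired $S'$. Each outermost pair, together with everything it encloses, contributes a scalar. Summing these scalars shows that $q(X+tS')$ is the Wick ordering of $p(X+tS')$ for a self-adjoint polynomial $p$, whose coefficients depend on $t$ and the law of $X$. Its components of degrees $0$ and $1$ in $S'$ are therefore
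\[
p(X)=E[q(Y)\mid X]\qquad\text{and}\qquad tZ,\quad\text{where }Z=Dp(X)[S'].
\]
Components of different degrees are orthogonal for the $\cN$-valued inner product, so $t^2E_{\cN}[Z^2]\le E_{\cN}[q(Y)^2]$. On the full Fock space over $\cN$, we have $Z=\ell+\ell^*$ for a creation operator $\ell$ with $\ell^*\ell=E_{\cN}[Z^2]$. Thus
\begin{equation}\label{eq:reverse}
\norm{Dp(X)[S']}_\infty\le\frac2t\norm{q(Y)}_\infty.
\end{equation}

\textbf{Conclusion.} Since $f(Y)\in\Ws(Y)$, Kaplansky's theorem gives self-adjoint polynomials $q_k$ such that $q_k(Y)$ is bounded in norm and converges to $f(Y)$ in $\norm{\cdot}_2$. The corresponding $p_k(X)$ converge in $\norm{\cdot}_2$ to $E[f(Y)\mid X]$. Apply \eqref{eq:interpolation} to $p_k-p_l$ and use \eqref{eq:reverse}. Letting $k,l\to\infty$ and then $\theta\to0$, we see that $p_k(X)$ is Cauchy in operator norm.
\end{proof}

\section{The Langevin equation for a convex potential}\label{sec:Langevin}

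\subsection{Confinement}\label{subsec:confine}

Let $U\in\tr(C_{\tr}^2(\R^{*(n+n')}))_{\sa}$ be convex. We write its argument as $z=(x,w)$, where $x$ has $n$ entries and $w$ has $n'\ge0$ entries. Fix $R\ge1$ and put $R_1=R+5$. Choose an odd cutoff $\phi$ with
\[
\phi(t)=t\ \text{ on }[-R,R],\qquad0\le\phi'\le1,\qquad|\phi|\le R+1.
\]
Then $\psi(t)=\int_0^t(s-\phi(s))\,ds$ is convex and nonnegative, and it vanishes on $[-R,R]$. For $m\in[-R,R]^n$ and $\sigma\in\{0,1\}$, define the convex potential
\begin{equation}\label{eq:Utilde}
\tilde U(x,w)=U(x,w)+\Lambda\sum_{j=1}^n\tau(\psi(x_j))+\frac\sigma2|\tau(x)-m|^2.
\end{equation}
Here $\Lambda\ge16$ is chosen so that $\norm{\nabla_xU}_\infty+2R_1\le\Lambda/2$ on $\B_{R_1}$. Let $K$ bound $\norm{D\nabla\tilde U}_{2\to2}$ on $\B_{R_1}$. The constants in this section depend only on $n,n',R,\Lambda,K$, except where a dependence on $T$ is indicated.

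We study \eqref{eq:IE} for a tame $J$ that agrees with $\nabla_x\tilde U$ on a neighborhood of $\B_{R_1}$. Call $b$ \emph{admissible} if
\[
y_t:=\int_0^te^{-\Lambda(t-s)}\,db_s\qquad\text{satisfies}\qquad\norm{y_t}_\infty\le1
\]
on the time interval considered. The integral is defined by integration by parts. In the free case, the entries of $y_t$ are semicircular with variance at most $1/\Lambda$, so $\norm{y_t}_\infty\le1/2$ and $b$ is admissible.

\begin{lemma}\label{lem:confine}
Suppose that $b$ is admissible, $w\in\B_{R_1}$, and $x_0\in\B_r$ with $R+1\le r\le R+3$. Then $\norm{x_t}_\infty\le r+3/2<R_1$.
\end{lemma}

\begin{proof}
Until the first exit from $\B_{R_1}$, variation of constants gives
\[
x_t=e^{-\Lambda t}x_0+y_t+\int_0^te^{-\Lambda(t-s)}\bigl[\Lambda\phi(x_s)-\nabla_xU(x_s,w)-\sigma(\tau(x_s)-m)\bigr]\,ds.
\]
The norm is at most $e^{-\Lambda t}r+1+(1-e^{-\Lambda t})(R+1)+\frac12\le r+\frac32$. So there is no exit.
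\end{proof}

\subsection{Contraction}

The linearization of \eqref{eq:IE} in $x_0$ is
\begin{equation}\label{eq:linear}
\dot a_t=-h_ta_t,\qquad h_t=D_x\nabla_x\tilde U(x_t,w).
\end{equation}
Since $0\le h_t\le K$, the norm $\norm{a_t}_2$ is nonincreasing. For self-adjoint $n$-tuples $a,y$, put
\[
\{a,y\}=\sum_{j=1}^ni[a_j,y_j],\qquad\text{so that}\qquad\norm{\{a,y\}}_2\le2\sqrt n\,\norm{y}_\infty\norm{a^\circ}_2.
\]
Let $\beta=4\sqrt nR_1+1$. The next lemma is deterministic and holds in any tracial $\Ws$-algebra.

\begin{lemma}\label{lem:window}
Suppose that $(x_t,w)\in\B_{R_1}$ for $t\in[0,T]$, that $a$ solves \eqref{eq:linear}, and that
\begin{equation}\label{eq:noise}
\norm{\{a_0,b_t-b_s\}}_2\ge\beta\norm{a_0^\circ}_2\qquad\text{for some }0\le s<t\le T.
\end{equation}
Then
\[
\norm{a_0^\circ}_2^2+\sigma|\tau(a_0)|^2\le C_T\bigl(\norm{a_0}_2^2-\norm{a_T}_2^2\bigr).
\]
In particular, if $\sigma=1$, then $\norm{a_T}_2\le\rho_T\norm{a_0}_2$ for a constant $\rho_T<1$.
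\end{lemma}

\begin{proof}
Put $z_r=(x_r,w)$ and $\xi_r=\nabla_x\tilde U(z_r)$, and let $H_r\ge0$ be the full Hessian of $\tilde U$ at $z_r$. Let $q_r$ be the seminorm $q_r(a)=\ip{a,h_ra}^{1/2}$.

For self-adjoint $c$, differentiating the equivariance of $\nabla\tilde U$ under conjugation by $e^{i\varepsilon c}$ gives $H_r(i[c,z_r])=i[c,\nabla\tilde U(z_r)]$. By the Cauchy--Schwarz inequality for $H_r$,
\[
|\tau(c\{a,\xi_r\})|=|\ip{(a,0),H_r(i[c,z_r])}|\le q_r(a)\sqrt K\,\norm{[c,z_r]}_2.
\]
Taking the supremum over $\norm{c}_2\le1$, we obtain
\begin{equation}\label{eq:symmetry}
\norm{\{a,\xi_r\}}_2\le\kappa\,q_r(a),\qquad\kappa=2R_1\sqrt{K(n+n')}.
\end{equation}

Let $\Delta=\norm{a_0}_2^2-\norm{a_T}_2^2=2\int_0^Tq_r(a_r)^2\,dr$. Then $\int_0^Tq_r(a_r)\,dr\le\sqrt{T\Delta}$. Since $\norm{\dot a_r}_2\le\sqrt K\,q_r(a_r)$, we have $\norm{a_r-a_0}_2\le\sqrt{KT\Delta}$, and hence
\begin{equation}\label{eq:frozen}
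\int_0^Tq_r(a_0)\,dr\le(1+KT)\sqrt{T\Delta}.
\end{equation}
Now $b_t-b_s=x_t-x_s+\int_s^t\xi_r\,dr$. Therefore \eqref{eq:noise}, \eqref{eq:symmetry}, and \eqref{eq:frozen} give
\[
\beta\norm{a_0^\circ}_2\le4\sqrt nR_1\norm{a_0^\circ}_2+\kappa(1+KT)\sqrt{T\Delta}.
\]
By the choice of $\beta$, this bounds $\norm{a_0^\circ}_2$. Finally, $q_r(a_0)\ge\sigma|\tau(a_0)|$, so \eqref{eq:frozen} also bounds $\sigma|\tau(a_0)|$.
\end{proof}

In the free case, let $\cM_s$ be generated by $\cA$ and $(\cS_r)_{r\le s}$, and put $T_0=\beta^2/4$.

\begin{proposition}\label{prop:contraction}
In the free case, let $x_0\in\B_{R+3}$ and $w\in\B_{R_1}$. Let $a$ solve \eqref{eq:linear} for $t\ge s$, with $a_s\in(\cM_s)_{\sa}^n$. Then
\begin{enumerate}[(1)]
\item $\sum_{k\ge0}\norm{a_{s+kT_0}^\circ}_2^2\le C\norm{a_s}_2^2$;
\item if $\sigma=1$, then $\norm{a_t}_2\le Ce^{-\gamma(t-s)}\norm{a_s}_2$ for a constant $\gamma>0$.
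\end{enumerate}
\end{proposition}

\begin{proof}
The entries of $a_t$ belong to $\cM_t$, which is free from the later increments of $b$. A direct computation with freeness gives
\[
\norm{\{a_t,b_{t+T_0}-b_t\}}_2^2=4T_0\norm{a_t^\circ}_2^2=\beta^2\norm{a_t^\circ}_2^2.
\]
So Lemma \ref{lem:window} applies on each interval of length $T_0$. Summing its conclusion gives (1), and iterating it gives (2).
\end{proof}

\subsection{Conditional expectations}

Take $\sigma=1$. In the free case, let $x_T(0,w)$ denote the solution started at $0$, and define
\[
g_T(w)=E_{\cA}\bigl[x_T(0,\phi(w))\bigr].
\]

\begin{proposition}\label{prop:CE}
The maps $g_T$ are tame, take values in $\B_{R+3}$, and have $\norm{\cdot}_2$-Lipschitz constant at most some $L$ independent of $T$. For $T'\ge T$ and all $w$,
\begin{equation}\label{eq:Cauchy}
\norm{g_{T'}(w)-g_T(w)}_2\le Ce^{-\gamma T}.
\end{equation}
If $(X,W)\in\B_R$ solves the Dyson--Schwinger equation for $U$ and $m=\tau(X)$, then
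\begin{equation}\label{eq:CE}
\norm{g_T(W)-E[X\mid W]}_2\le Ce^{-\gamma T}.
\end{equation}
\end{proposition}

\begin{proof}
Tameness and the norm bound follow from Lemmas \ref{lem:ODE} and \ref{lem:confine}. The derivative of $x_t(0,w)$ in a direction $v\in\cA_{\sa}^{n'}$ solves
\[
\dot a_t=-h_ta_t-D_w\nabla_x\tilde U(x_t,w)[v],\qquad a_0=0.
\]
The forcing term has entries in $\cM_t$ and $2$-norm at most $K\norm{v}_2$. Duhamel's formula and Proposition \ref{prop:contraction} give $\norm{a_T}_2\le CK\norm{v}_2/\gamma$, which is the Lipschitz bound.

Integrating Proposition \ref{prop:contraction}(2) along a segment shows that two solutions started in $\B_{R+3}$, with the same $w$ and the same noise, are within $Ce^{-\gamma T}$ in $\norm{\cdot}_2$ at time $T$. For \eqref{eq:Cauchy}, use this over $\cM_{T'-T}$ with the shifted Brownian motion and the initial values $0$ and $x_{T'-T}(0,\phi(w))$. Then apply $E_{\cA}$.

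For \eqref{eq:CE}, use the initial values $0$ and $X$. The two extra terms in \eqref{eq:Utilde} have zero gradient at $X$, so Lemma \ref{lem:stationary} applies. Hence the solution started at $X$ satisfies $E[x_T\mid W]=E[X\mid W]$. The solution started at $0$ satisfies $E[x_T\mid W]=g_T(W)$.
\end{proof}

\section{Triangular transport}\label{sec:transport}

\subsection{Existence of transport}

We write $X_{\le j}=(X_1,\dots,X_j)$, and similarly $X_{<j}$ and $X_{>j}$. A map is \emph{lower-triangular} if its $j$th entry depends only on $x_{\le j}$.

\begin{theorem}\label{thm:transport}
Let $V\in\tr(C_{\tr}^2(\R^{*d}))_{\sa}$ be convex, and let $X$ solve the Dyson--Schwinger equation for $V$. There are mutually inverse lower-triangular Lipschitz maps $F$ and $F^{-1}$ such that $S=F^{-1}(X)$ is a standard semicircular family. Moreover, $\Cs(X_{\le j})=\Cs(S_{\le j})$ for $j=1,\dots,d$.
\end{theorem}

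\begin{proof}
Fix $j$, and let $s$ be a standard semicircular variable free from $X$. We first transport $X_{\le j}$ to $(X_{<j},s)$ while keeping $X_{<j}$ fixed.

\textbf{The velocity.} For $\theta\in[0,\pi/2]$, put
\[
Y_\theta=\cos(\theta)X_j+\sin(\theta)s,\qquad Z_\theta=(X_{<j},Y_\theta).
\]
The tuple $(\dot Y_\theta,X_{>j},Z_\theta)$ is an orthogonal transform of $(X,s)$. It therefore solves the Dyson--Schwinger equation for a convex potential $U_\theta$, namely $V(x)+\frac12\norm{s}_2^2$ in the rotated coordinates.

Apply Proposition \ref{prop:CE} to $U_\theta$, with $(\dot Y_\theta,X_{>j})$ as the variables $x$, with $Z_\theta$ as the parameters $w$, and with $R=\norm{X}_\infty+2$. The constants $\Lambda$ and $K$ can be chosen independently of $\theta$. Denote the resulting maps by $g_{T,\theta}$. For fixed $T$, Gr\"onwall's inequality shows that $g_{T,\theta}(w)$ is norm-continuous in $\theta$, uniformly in $w$. Choose a finite partition of $[0,\pi/2]$ on whose intervals it varies by at most $e^{-\gamma T}$.

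Let $v^T_\theta$ be the vector field on $j$-tuples whose first $j-1$ entries vanish and whose last entry is the first entry of $g_{T,\theta'}$, where $\theta'$ is the left endpoint of the interval containing $\theta$. These fields are tame, bounded by $R+3$, and $L$-Lipschitz for $\norm{\cdot}_2$. For $T'\ge T$ they satisfy
\begin{equation}\label{eq:velocity}
\sup_z\norm{v^{T'}_\theta(z)-v^T_\theta(z)}_2\le Ce^{-\gamma T},\qquad
\norm{v^T_\theta(Z_\theta)-E[\dot Z_\theta\mid Z_\theta]}_2\le Ce^{-\gamma T}.
\end{equation}

\textbf{The flow.} Let $\Phi^T_\theta$ be the flow of $v^T$ from time $\theta$ to time $\pi/2$. By Lemma \ref{lem:ODE}, this map and its inverse are regular. Both have $\norm{\cdot}_2$-Lipschitz constant at most $e^{\pi L/2}$, and both move points by at most $\pi(R+3)/2$ in operator norm. By \eqref{eq:velocity} and Gr\"onwall's inequality, $\Phi^T_0$ and its inverse converge uniformly in $\norm{\cdot}_2$ as $T\to\infty$. The limits $\Phi_j$ and $\Psi_j$ are mutually inverse Lipschitz maps that fix the first $j-1$ entries.

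\textbf{The law.} Let $p$ be a self-adjoint polynomial and $u_\theta=\tau\circ p\circ\Phi^T_\theta$. On each interval of the partition, $u_\theta(z)$ is $C^1$ in $(\theta,z)$ and $\partial_\theta u_\theta=-Du_\theta[v^T_\theta]$. By Lemma \ref{lem:gradient},
\[
\frac{d}{d\theta}u_\theta(Z_\theta)=Du_\theta(Z_\theta)\bigl[E[\dot Z_\theta\mid Z_\theta]-v^T_\theta(Z_\theta)\bigr].
\]
The bounds on the flow give $|Du_\theta(Z_\theta)[a]|\le C_p\norm{a}_2$, uniformly in $T$ and $\theta$. Integrating and using \eqref{eq:velocity}, we find
\[
\bigl|\tau(p(Z_{\pi/2}))-\tau(p(\Phi_0^T(Z_0)))\bigr|\le C_p'e^{-\gamma T}.
\]
Hence $\Phi_j(X_{\le j})$ has the law of $(X_{<j},s)$.

\textbf{Conclusion.} Write $\Phi_j(X_{\le j})=(X_{<j},S_j)$. Then $S_j$ is a standard semicircular variable, and it is free from $\Ws(X_{<j})$, which contains $S_{<j}$. So $S$ is a standard semicircular family. The lower-triangular Lipschitz maps
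\[
F^{-1}(x)_j=\Phi_j(x_{\le j})_j,\qquad F(y)_j=\Psi_j(F(y)_{<j},y_j)_j
\]
are mutually inverse, and $X=F(S)$. Theorem \ref{thm:upgrade}, applied to the first $j$ entries of $F$ and $F^{-1}$, gives both inclusions between $\Cs(X_{\le j})$ and $\Cs(S_{\le j})$.
\end{proof}

\begin{remark}
The proof uses the convexity of $V$ only on the ball of radius $\sqrt2R_1<2\norm{X}_\infty+10$. So Theorem \ref{thm:transport} holds under this local hypothesis.
\end{remark}

In \cite[Theorem 8.11]{Jek}, the matrix potentials are assumed to be unitarily invariant, uniformly convex, and semi-concave, with gradients asymptotically approximable in $\norm{\cdot}_2$ by trace polynomials. That theorem provides mutually inverse lower-triangular Lipschitz maps between the limiting tuple $X$ and a standard semicircular family $S$. Theorem \ref{thm:upgrade} therefore gives the following.

\begin{corollary}\label{cor:Jekel}
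In the setting of \cite[Theorem 8.11]{Jek}, we have $\Cs(X_{\le j})=\Cs(S_{\le j})$ for every $j$.
\end{corollary}

\subsection{Optimality}

If $\norm{\partial\nabla W}_{BC_{\tr}}\le1$, then $V_0+W$ is convex. If also $\nabla W$ is bounded, then by \cite[\S7]{JLS} free Gibbs laws for $V_0+W$ exist and are bounded solutions of the Dyson--Schwinger equation, so Theorem \ref{thm:transport} applies to them. To see that $1$ is the best constant, we make quantitative the double-well obstruction discussed in \cite[\S5.4]{JLS}.

\begin{proposition}\label{prop:sharp}
For every $\varepsilon>0$ and $d\ge1$, there is $W\in\tr(C_{\tr}^\infty(\R^{*d}))_{\sa}$ with the following properties. The map $\nabla W$ and all its derivatives are bounded, $\norm{\partial\nabla W}_{BC_{\tr}}\le1+\varepsilon$, and the matrix models for $V_0+W$ converge in law to a solution $X$ of the Dyson--Schwinger equation with $\Cs(X)\not\cong\Cs(S_1,\dots,S_d)$.
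\end{proposition}

\begin{proof}
Define $f$ by $f(0)=0$ and $f'(t)=t-(1+\varepsilon)\int_0^te^{-s^2}\,ds$. For $\lambda\ge1$, let
\[
V_0+W=\lambda^2\tr f(x_1/\lambda)+\frac12\sum_{j\ge2}\tr(x_j^2).
\]
The only nonzero entry of $\nabla W$ is a bounded function of $x_1$ with derivative $-(1+\varepsilon)e^{-t^2/\lambda^2}$. The Fourier transform of this derivative is a Schwartz function of $L^1$ norm $1+\varepsilon$. The bounds on $W$ follow from \cite[\S4.2]{JLS}.

The matrices are independent and unitarily invariant. Their limit $X$ is a free family in which $X_2,\dots,X_d$ are semicircular and $X_1/\lambda$ is distributed as the equilibrium measure $\nu$ of $\lambda^2f$ \cite[\S2.6, \S5.4]{AGZ}. It solves the Dyson--Schwinger equation. The measure $\nu$ is symmetric and compactly supported. By \cite[Theorem I.1.3]{ST}, there is a constant $c$ such that
\[
\lambda^2f(t)-2\int\log|t-s|\,d\nu(s)
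\]
is at most $c$ on the support of $\nu$ and at least $c$ for Lebesgue-almost every $t$.

The identity $\lambda^2\int tf'(t)\,d\nu=1$ gives $\int t^2\,d\nu\le C$, independently of $\lambda$. If $0$ belongs to the support, Jensen's inequality then yields $c\ge-\log C$. On the other hand, $f''(0)<0$, so $f\le-\delta$ on some interval, for some $\delta>0$. Averaging over that interval gives $c\le-\delta\lambda^2+C'$, with $C'$ independent of $\lambda$. For large $\lambda$, it follows that $0$ is outside the support.

Thus $X_1$ has disconnected spectrum and $\Cs(X)$ contains a nontrivial projection. The algebra $\Cs(S_1,\dots,S_d)$ contains none \cite{HST}.
\end{proof}

\section{Strong convergence of the matrix models}\label{sec:matrix}

In this section, $V\in\tr(C_{\tr}^2(\R^{*d}))_{\sa}$ is convex and satisfies
\begin{equation}\label{eq:growth}
V(x)\ge c_0\norm{x}_1-c_1\qquad\text{for some }c_0>0,\ c_1\in\R,
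\end{equation}
and $X^{(N)}$ has the law \eqref{eq:model}. A sequence of events holds \emph{with high probability} if the probabilities of their complements are summable in $N$.

\begin{theorem}\label{thm:strong}~
\begin{enumerate}[(1)]
\item The Dyson--Schwinger equation for $V$ has a solution $X$, and the law of $X^\circ$ is the same for all solutions.
\item Almost surely, for every non-commutative polynomial $p$,
\[
\tr_Np\bigl((X^{(N)})^\circ\bigr)\to\tau(p(X^\circ)),\qquad\norm{p\bigl((X^{(N)})^\circ\bigr)}_\infty\to\norm{p(X^\circ)}_\infty.
\]
\item If $V$ is strictly convex or a trace polynomial, then the law of $X$ is unique, and (2) holds without centering.
\end{enumerate}
\end{theorem}

Some centering is needed in general. For $V=\frac12\norm{x^\circ}_2^2+\varphi(\tau(x))$ with $\varphi$ constant on an open set, the vector $\tr_NX^{(N)}$ has no deterministic limit.

\subsection{Norm bounds and convergence in law}

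The first lemma uses only log-concavity, unitary invariance, and \eqref{eq:growth}. For norm bounds under other hypotheses, see \cite{DJ} and its references.

\begin{lemma}\label{lem:norm}
There is $R_0$ such that $X^{(N)}\in\B_{R_0}$ with high probability.
\end{lemma}

\begin{proof}
Since $V(x/2)\le(V(x)+V(0))/2$, a change of scale gives
\[
\E\exp\bigl(N^2(V(X^{(N)})-V(0))/2\bigr)\le2^{dN^2}.
\]
By \eqref{eq:growth}, $\norm{X^{(N)}}_1$ is bounded by a constant, both in expectation and with high probability.

Let $Y$ be one entry of $X^{(N)}$, with $N\ge2$. Let $g\in\C^{N-1}$ be its first column with the diagonal entry removed, and put $\ell=2N-2$. By Pr\'ekopa's theorem and unitary invariance, $g$ has a radial log-concave density $\varrho(|g|)$ on $\R^\ell$. The function $p\mapsto\Gamma(p)^{-1}\int_0^\infty r^{p-1}\varrho(r)\,dr$ is log-concave \cite{Bor}. Comparing its values at $\ell$, $\ell+1$, and $2\ell$ gives $\E|g|^\ell\le(2\E|g|)^\ell$.

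Let $2\omega$ be the diameter of the spectrum of $Y$. For a unit vector $v$, put $s(v)=\min_{\lambda\in\R}|(Y-\lambda)v|$. Each $s(v)$ has the law of $|g|$. The function $s$ is $2\omega$-Lipschitz and has maximum $\omega$. So $\omega$ is at most twice the maximum of $s$ over a $1/4$-net, which we may take to have at most $9^{2N}\le81^\ell$ points. It follows that
\begin{equation}\label{eq:width}
(\E\,\omega^\ell)^{1/\ell}\le324\,\E|g|.
\end{equation}
Averaging over $v$ gives $\E|g|\le\E\norm{Y}_2\le(\E\norm{Y}_\infty\,\E\norm{Y}_1)^{1/2}$. Also, $\norm{Y}_\infty\le2\omega+\norm{Y}_1$. Together these give $\E\norm{Y}_\infty\le C(\E\norm{Y}_\infty)^{1/2}+C$, so $\E\norm{Y}_\infty$ is bounded in $N$. Hence the right-hand side of \eqref{eq:width} is bounded, and Markov's inequality bounds $\omega$ outside an event of probability $e^{-\ell}$.
\end{proof}

\begin{lemma}\label{lem:DS}
In the compact space of laws of tuples in $\B_{R_0}$, let $\mathcal G$ be the set of solutions of the Dyson--Schwinger equation. For every open $\mathcal O\supseteq\mathcal G$, the empirical law of $X^{(N)}$ lies in $\mathcal O$ with high probability. In particular, $\mathcal G\neq\varnothing$.
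\end{lemma}

\begin{proof}
For a $d$-tuple $h$ of self-adjoint polynomials, put
\[
\mathcal D_h(x)=\ip{\nabla V(x),h(x)}-\sum_j\tau\otimes\tau(\partial_{x_j}h_j(x)).
\]
This is a continuous function of the law of $x$. For small $|\varepsilon|$, independently of $N$, the map $x\mapsto x+\varepsilon h(x)$ is injective on the matrices in $\B_{R_0}$. The logarithm of its Jacobian there is $N^2\bigl(\varepsilon\sum_j\tr_N\otimes\tr_N(\partial_{x_j}h_j)+O(\varepsilon^2)\bigr)$. Changing variables gives
\[
\int_{\B_{R_0}}\exp\bigl(-N^2(\varepsilon\mathcal D_h+C\varepsilon^2)\bigr)\,d\mu_V^{(N)}\le1.
\]
Using both signs of $\varepsilon$, we see that for each $\delta>0$ we have $|\mathcal D_h(X^{(N)})|\le\delta$ with high probability. By compactness, finitely many sets of the form $\{|\mathcal D_h|>\delta\}$ cover the complement of $\mathcal O$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $X$ and $Y$ solve the Dyson--Schwinger equation for $V$, then $X^\circ$ and $Y^\circ$ have the same law. If $V$ is strictly convex or a trace polynomial, then so do $X$ and $Y$.
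\end{lemma}

\begin{proof}
Realize $X$ and $Y$ in one algebra, with both in $\B_R$. Use \S\ref{sec:Langevin} with $U=V$, $n'=0$, and $\sigma=0$. Let $x_t^s$ be the solution in the free case started at $(1-s)X+sY$. Applying Proposition \ref{prop:contraction}(1) to $\partial_sx_t^s$ and integrating in $s$ gives
\[
\sum_{k\ge0}\norm{(x^1_{kT_0}-x^0_{kT_0})^\circ}_2^2\le C\norm{X-Y}_2^2.
\]
By Lemma \ref{lem:stationary}, $x^0_t$ and $x^1_t$ have the laws of $X$ and $Y$ for all $t$. The first claim follows.

We may now assume $Y=X+m$ with $m\in\R^d$. Testing the Dyson--Schwinger equation on $p=1$ gives $\tau(\nabla V(X))=\tau(\nabla V(Y))=0$. Thus the convex function $t\mapsto V(X+tm)$ is constant on $[0,1]$. For strictly convex $V$, this forces $m=0$. For a trace polynomial, the function is constant on all of $\R$, and \eqref{eq:growth} forces $m=0$.
\end{proof}

\subsection{Absence of outliers}

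For matrices, we verify \eqref{eq:noise} for all directions simultaneously. The following is an expander estimate of the type in \cite{HT99,Pis14}, and we include a proof.

\begin{lemma}\label{lem:expander}
There is $\ell=\ell(d)$ such that, for independent GUE $d$-tuples $G^1,\dots,G^\ell$, with high probability
\[
\max_{i\le\ell}\norm{\{a,G^i\}}_2\ge\norm{a^\circ}_2\qquad\text{for all }a\in M_N(\C)_{\sa}^d.
\]
\end{lemma}

\begin{proof}
Write $\ad_G=G\otimes1-1\otimes G^t$. The quadratic form $\sum_i\norm{\{a,G^i\}}_2^2$ has blocks $Q_{jk}=\sum_i\ad_{G^i_j}\ad_{G^i_k}$, and its expectation is $2\ell\norm{a^\circ}_2^2$. We claim that $\E\norm{Q_{jk}-\E Q_{jk}}\le C\sqrt\ell$ for large $N$, with $C$ universal.

It suffices to bound $\E\norm{\sum_i\ad_{A_i}\ad_{B_i}}$ for independent GUE matrices $A_i,B_i$. For $j\ne k$ this is immediate. For $j=k$, subtract an independent copy of $Q_{jj}$ and write the two families as $(A_i\pm B_i)/\sqrt2$.

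By strong convergence of the GUE \cite{HT05} and Bo\.zejko's inequality, $\limsup_N\E\norm{\sum_iA_iB_i}\le3\sqrt\ell$. Since the transpose of a GUE matrix is GUE, it remains to bound $\sum_iA_i\otimes B_i$. For a word $\mathbf i$ of length $2p$, Wick's formula gives $0\le\E\tr_NA_{\mathbf i}\le\E\tr_NA_1^{2p}$, and $\sum_{\mathbf i}\E\tr_NA_{\mathbf i}=\ell^p\,\E\tr_NA_1^{2p}$. Thus
\[
\E\Tr\Bigl(\sum_iA_i\otimes B_i\Bigr)^{2p}=N^2\sum_{\mathbf i}(\E\tr_NA_{\mathbf i})^2\le N^2\ell^p(\E\tr_NA_1^{2p})^2.
\]
Taking $p=\lceil\log N\rceil$ proves the claim.

Let $\Theta$ be the infimum of $(\sum_i\norm{\{a,G^i\}}_2^2)^{1/2}$ over traceless $a$ with $\norm{a}_2=1$. For $\ell$ large in terms of $d$, the claim and Markov's inequality show that $\Theta^2\ge3\ell/2$ with probability at least $1/2$. As a function of $(G^i)$, $\Theta$ is $2$-Lipschitz for the unnormalized Hilbert--Schmidt norm. Gaussian concentration gives $\Theta\ge\sqrt\ell$ outside an event of probability $O(e^{-cN})$.
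\end{proof}

As in \cite{GS09}, we next approximate $X^{(N)}$ by a function of the driving noise. We remove the dependence on the initial condition by averaging over its unitary orbit, which needs contraction only in $\norm{\cdot}_2$.

\begin{proposition}\label{prop:coupling}
For every $\eta>0$, there are integers $k,D$ and a coupling of $X^{(N)}$ with a GUE $k$-tuple $\mathbf G$ such that, with high probability,
\[
\norm{X^{(N)}-r(\mathbf G)}_\infty\le2\eta
\]
for some random tuple $r$ of self-adjoint polynomials of degree at most $D$.
\end{proposition}

\begin{proof}
\textbf{A stationary process.} Use \S\ref{subsec:confine} with $U=V$, $R=R_0+1$, and $\sigma=1$. Let $X_0$ have density proportional to $\exp(-N^2[V+\Lambda\sum_j\tr_N\psi(x_j)])$. Since $\psi\ge0$ vanishes on $[-R,R]$, Lemma \ref{lem:norm} shows that the total variation distances between the laws of $X_0$ and $X^{(N)}$ are summable. So it suffices to prove the statement for the law of $X_0$.

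Put $m=\tr_N(X_0)+\zeta/N$, where $\zeta$ is an independent standard Gaussian vector in $\R^d$. Given $m$, the density of $X_0$ is proportional to $e^{-N^2\tilde U}$. Let $u$ be an independent Haar element of $SU(N)$, and let $b$ be $\sqrt2$ times an independent GUE Brownian motion. The classical Langevin diffusion
\[
dx_t=db_t-\nabla\tilde U(x_t)\,dt,\qquad x_0=uX_0u^*,
\]
is stationary, so $x_T$ has the law of $X_0$. With high probability, $X_0\in\B_{R_0}$ and $m\in[-R,R]^d$.

\textbf{Good noise.} Let $T_1=\ell\beta^2/2$ and $T=MT_1$, where the integer $M$ will be chosen below. Given $T$, choose $\delta\le1/576$ and $q$ as in Lemma \ref{lem:ODE}(2), with error $\eta$ and with $m$ treated as a parameter. The following hold with high probability.
\begin{enumerate}[(a)]
\item Condition \eqref{eq:modulus} holds. This follows from L\'evy's maximal inequality and the tail bound for the norm of a GUE matrix, since $2\sqrt2<3$.
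\item The path $b$ is admissible on $[0,T]$. Indeed, $y_{i\delta}$ is a GUE tuple scaled by at most $\Lambda^{-1/2}\le1/4$, so $\norm{y_{i\delta}}_\infty\le3/4$. By (a), $\norm{y_t}_\infty\le3/4+6\sqrt\delta\le1$ in between.
\item On each of the $M$ consecutive intervals of length $T_1$, condition \eqref{eq:noise} holds for all $a_0$. This is Lemma \ref{lem:expander}, because an increment of $b$ over time $\beta^2/2$ is $\beta$ times a GUE tuple.
\end{enumerate}
Condition on $(X_0,m,b)$ satisfying all these properties. By Lemma \ref{lem:confine}, solutions started in $\B_R$ stay in $\B_{R_1}$, so they solve \eqref{eq:IE}. By Lemma \ref{lem:window}, the map $x_0\mapsto x_T$ is $\rho^M$-Lipschitz on $\B_R$ for $\norm{\cdot}_2$, where $\rho=\rho_{T_1}<1$.

\textbf{Averaging over the orbit.} For a unit vector $v$, the function $u\mapsto\ip{v,(x_T)_jv}$ is $2\sqrt dR\rho^M$-Lipschitz for the unnormalized Hilbert--Schmidt norm. A function on $SU(N)$ with Lipschitz constant $L$ differs from its mean by more than $t$ with probability at most $2e^{-cNt^2/L^2}$ \cite[\S4.4]{AGZ}. A union bound over a $1/4$-net of unit vectors gives
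\[
\norm{x_T-\E_ux_T}_\infty\le C\rho^M
\]
outside an event of conditional probability $O(e^{-N})$. Here $C$ does not depend on $M$, and we choose $M$ with $C\rho^M\le\eta$.

Let $\mathbf G$ consist of the normalized increments of $b$ on the grid of mesh $\delta$, and regard $q$ as a trace polynomial in $(x_0,m,\mathbf G)$. Then $\E_ux_T$ is within $\eta$ of $\E_u\,q(uX_0u^*,m,\mathbf G)$ in operator norm. For fixed $X_0$ and $m$, the latter is a polynomial map of $\mathbf G$, of degree at most $D=\deg q$, that is equivariant under unitary conjugation. By Procesi's theorem \cite{Pro}, it is given by trace polynomials in $\mathbf G$ of degree at most $D$. Evaluating the traces and taking self-adjoint parts gives $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Lemmas \ref{lem:DS} and \ref{lem:unique} give (1), the convergence of traces in (2), and the uniqueness in (3). Convergence of traces implies the lower bound on the norms.

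For the upper bound, fix $p$ and $\eta\in(0,1)$, and use Proposition \ref{prop:coupling}. With high probability, $p((X^{(N)})^\circ)$ is within $C_p\eta$ in operator norm of $\tilde r(\mathbf G)$, for some polynomial $\tilde r$ in the finite-dimensional space $\mathcal P$ of polynomials of degree at most $D\deg p$.

Let $S$ be a standard semicircular $k$-tuple. On $\mathcal P$, the norms $\norm{\tilde r(S)}_{2l}$ increase to $\norm{\tilde r(S)}_\infty$ as $l\to\infty$, uniformly on the unit sphere by Dini's theorem. By \cite{HT05}, the corresponding norms of $\tilde r(\mathbf G)$ converge to those of $\tilde r(S)$, again uniformly on the unit sphere. This convergence is almost sure for independent samples, so the resulting estimates hold with high probability. Hence there is $l$ such that, with high probability,
\[
\norm{\tilde r(\mathbf G)}_\infty\le(1+\eta)\norm{\tilde r(\mathbf G)}_{2l}\qquad\text{for all }\tilde r\in\mathcal P.
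\]
It follows that, with high probability,
\[
\norm{p((X^{(N)})^\circ)}_\infty\le\norm{p((X^{(N)})^\circ)}_{2l}+C_p'\eta.
\]
This event involves only $X^{(N)}$. By the Borel--Cantelli lemma and the convergence of traces, the limit superior of the left-hand side is almost surely at most $\norm{p(X^\circ)}_\infty+C_p'\eta$. Letting $\eta\to0$ proves (2).

When the solution is unique, Lemma \ref{lem:DS} gives $\tr_NX^{(N)}\to\tau(X)$ almost surely, and (3) follows from (2).
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:transport} and Proposition \ref{prop:sharp} determine exactly which lower bounds on the Hessian guarantee triangular $\Cs$-transport. Three questions are not settled here.

First, the transport maps of \cite{JLS} are $C_{\tr}^\infty$ diffeomorphisms in the perturbative range. Our maps are only shown to be Lipschitz for $\norm{\cdot}_2$, although their values at $X$ and $S$ lie in the appropriate $\Cs$-algebras. We do not know whether they are smooth when $V$ is smooth.

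Second, Lemma \ref{lem:window} uses a local upper bound on the Hessian, so our argument does not cover convex potentials that are only $C^1$ or continuous.

Third, the obstruction in Proposition \ref{prop:sharp} is a projection, which is invisible at the level of von Neumann algebras. Our results do not address Voiculescu's question, recalled in \cite[\S5.4]{JLS}, of $\Ws$-isomorphism for general non-convex potentials.

\end{document}
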